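# Which signs and negative parts can a frame have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolski and Volberg proved that the positive and negative parts of a frame in an atomless real $L^2$ space have infinite $\ell^2$ mass almost everywhere. We replace this necessary condition by a necessary and sufficient one: we determine exactly which systems of inequalities $\sigma_k(x)u_k(x)\ge -g_k(x)$, with $\sigma_k=\pm1$ and $g_k\ge0$, can be satisfied by a frame. In particular, we describe all sign patterns of nowhere vanishing frames. We also extend their divergence theorem from point values to all finite linear combinations of point values, with one exceptional null set.

## 1. Introduction

Throughout, $(\Omega,\mu)$ is a nonzero, $\sigma$-finite, atomless measure space with $L^2(\mu)$ separable. Functions are real and measurable, $u^\pm=\max(\pm u,0)$, and $1/p+1/p'=1$. A *frame* is a sequence $(u_k)_{k\ge1}$ such that $A\|f\|_2^2\le\sum_k(f,u_k)^2\le B\|f\|_2^2$ for some $A,B>0$ and all $f\in L^2$.

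### Previous results

The main theorem of Nikolski and Volberg [NV1, Theorem 1.1] says that every frame satisfies
$$\sum_k u_k^+(x)^2=\sum_k u_k^-(x)^2=\infty\quad\text{a.e.}\tag{1}$$
For orthonormal bases this is due to Kozlov [K]. Extending work of Arutyunyan, [NV1, §2] also proves
$$\sum_k\Big(\int_Eu_k^\pm\,d\mu\Big)^{\min(2,p')}=\infty\qquad(\mu E>0)\tag{2}$$
for normalized unconditional bases of $L^p$, $1<p<\infty$. The integrated statement for frames is recorded in the introduction of [NV2].

In the converse direction, only particular examples appear to be known. For instance, [NV1, Theorem 1.3] gives orthonormal polynomial bases with $|u_k(x)|\le C(x)\varepsilon_k$ whenever $\varepsilon_k\downarrow0$, $\varepsilon_{k+1}/\varepsilon_k\to1$ and $\sum\varepsilon_k^2=\infty$.

Unconditionality is essential. There are no non-negative unconditional Schauder frames in $L^p$ [PS], but non-negative Schauder bases exist for $p=1$ [JS], for $p=2$ [FPT], and for all $1\le p<\infty$ [FLT].

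### New results

Given functions $\sigma_k:\Omega\to\{-1,1\}$ and $g_k:\Omega\to[0,\infty)$, consider the condition

> $(D_p)$: $\ \sum_k\big(\int_Eg_k\,d\mu\big)^{p'}=\infty$ for every set $E$ of positive measure on which each $\sigma_k$ is constant.

**Theorem 1.** *The following are equivalent.*

1. *There is a frame with $\sigma_ku_k\ge-g_k$ a.e. for every $k$.*
2. *There is a normalized Riesz basis with $\sigma_ku_k>-g_k$ a.e. for every $k$.*
3. *Condition $(D_2)$ holds.*

*More generally, for $1<p<\infty$, condition $(D_p)$ implies that $L^p$ has a normalized unconditional basis with $\sigma_ku_k>-g_k$ a.e., whose unconditional constant is bounded in terms of $p$ alone. For $p\ge2$, condition $(D_p)$ is also necessary, even for the non-strict inequalities.*

**Corollary 2.**

(a) *A frame with $u_k^-\le g_k$ for all $k$ exists if and only if $\sum c_kg_k=\infty$ a.e. for some non-negative $c\in\ell^2$.*

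(b) *A frame with $\operatorname{sign}u_k=\sigma_k$ a.e. for all $k$ exists if and only if*
$$\mu\{x:\sigma_k(x)=\theta_k\text{ for all }k\}=0\quad\text{for every }\theta\in\{-1,1\}^{\mathbb N}.$$
*The same criterion holds for unconditional bases of $L^p$, $1<p<\infty$.*

(c) *Let $\mu\Omega=1$, $1<p<\infty$, and let $\varepsilon_k\ge0$ be constants. Then $L^p$ has a normalized unconditional basis with $u_k\ge-\varepsilon_k$ if and only if $\sum\varepsilon_k^{p'}=\infty$.*

Part (b) answers, for nowhere vanishing frames, the question in [NV1] of how the signs of a frame can be distributed. For $p<2$, part (c) raises the exponent $2$ supplied by (2) to the optimal exponent $p'$. The condition in (a) is strictly stronger than $\sum g_k^2=\infty$ a.e., as the indicators of the dyadic subintervals of $[0,1]$ show.

The next theorem strengthens the conclusion (1) itself. We fix finite-valued representatives of the $u_k$ and write $\nu(u)=\int u\,d\nu$.

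**Theorem 3.** *Let $(u_k)$ be a frame, and suppose that countably many measurable sets separate the points of $\Omega$. There are a non-negative $c\in\ell^2$ and sets $\Omega_1\subset\Omega_2\subset\cdots$ with conull union $\Omega_*$, such that each $u_k$ is bounded on each $\Omega_j$ and*
$$\sum_kc_k\,\nu(u_k)^+=\sum_kc_k\,\nu(u_k)^-=\infty\tag{3}$$
*for every finite signed measure $\nu$ that is concentrated on some $\Omega_j$ and has a nonzero point mass. In particular,*
$$\sum_k\Big(\big(a_1u_k(x_1)+\dots+a_nu_k(x_n)\big)^\pm\Big)^2=\infty\tag{4}$$
*for all $n$, all distinct $x_1,\dots,x_n\in\Omega_*$ and all $a\in\mathbb R^n\setminus\{0\}$.*

*For $\nu=\delta_x$ the separation hypothesis is not needed. Conclusion (3) also holds for normalized unconditional bases of $L^p$, $1<p<\infty$, with $c\in\ell^{\max(2,p)}$.*

The case $n=1$ of (4) is (1). In general, (4) shows that the vectors $(u_k(x_1),\dots,u_k(x_n))$ put infinite $\ell^2$ mass in every open half-space through the origin. Half-spaces cannot be replaced by quadrants: for the Haar system and $x\ne y$, only finitely many products $u_k(x)u_k(y)$ are nonzero.

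For constant bounds we can even obtain orthonormal bases, with no regularity assumption on the bounds.

**Theorem 4.** *Let $\mu\Omega=1$, $\varepsilon_k>0$ and $\sum\varepsilon_k^2=\infty$. There are a partition $(S_k)$ of $\Omega$ and an orthonormal basis $(u_k)$ of $L^2$ with*
$$\|u_k-\mu(S_k)^{-1/2}1_{S_k}\|_\infty\le\varepsilon_k.$$
*Thus $u_k\ge-\varepsilon_k$, and at almost every $x$ we have $|u_k(x)|\le\varepsilon_k$ for all $k$ with at most one exception.*

The necessity of $(D_p)$ is essentially (2); the new part of Theorem 1 is sufficiency. The one-point case of (3) is closely related to (2) and to the Olevskii–Ulyanov theorem on divergent rearrangements (see [O]). What Theorem 3 adds is one weight and one null set for all the measures $\nu$. We do not claim a criterion for general $g_k$ when $p<2$, or for orthonormal bases. Corollary 2(b) is false for orthonormal bases, as one sees by taking $\sigma_1=\sigma_2$.

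## 2. Proof of Theorem 3, and necessity in Theorem 1

For a frame, let $p=2$ and $X=\ell^2$. For a normalized unconditional basis, let $X$ be its coefficient space, with norm $\sup_{\theta_k=\pm1}\|\sum\theta_ka_ku_k\|_p$. Since $L^p$ has cotype $\max(2,p)$ (see [AK]), we have $X\subset\ell^{\max(2,p)}$.

In both cases the unit vectors form a 1-unconditional basis of $X$. The operator $R:X\to L^p$, $Ra=\sum a_ku_k$, is bounded and has a bounded right inverse $C$. For a frame, $C$ is given by the canonical dual frame. For finitely supported $a$, we regard $Ra$ as defined at every point.

**Step 1.** Fix a set $B$ of finite measure and $\varepsilon>0$. Take a Rademacher sequence $(r_m)$ on $B$, so that $|r_m|=1_B$ everywhere and $r_m\to0$ weakly in $L^p$. If $\mu B=0$, take $r_m=1_B$.

Then $Cr_m\to0$ weakly, hence coordinatewise. After passing to a subsequence, a gliding hump argument gives finitely supported $a^m\in X$ with pairwise disjoint supports and with $\sum_m\|a^m-Cr_m\|_X$ as small as we wish. By Chebyshev's inequality we can therefore arrange that
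$$Z=\{x:\sup_m|Ra^m(x)-r_m(x)|>\varepsilon\}$$
has measure less than $\varepsilon$.

Since $a^m\to0$ weakly, Mazur's theorem gives a finite convex combination $\sum t_ma^m$ of norm less than $\varepsilon$. The supports are disjoint, so $b=\sum t_m|a^m|$ also has $\|b\|_X<\varepsilon$. If $\nu$ is concentrated off $Z$ and integrates every $u_k$, then for $x\in B$,
$$\sum_kb_k|\nu(u_k)|\ge\sum_mt_m|\nu(Ra^m)|\ge|\nu\{x\}|-|\nu|(B\setminus\{x\})-\varepsilon\|\nu\|.\tag{5}$$

**Step 2.** Choose a countable algebra of measurable sets that separates points and contains a cover of $\Omega$ by sets of finite measure. List its members of finite measure as $B_1,B_2,\dots$, each infinitely often. Every singleton is a decreasing intersection of such sets.

Apply Step 1 to $B_i$ with $\varepsilon=2^{-i}$, obtaining $b^i$ and $Z_i$. Put $c=\sum_ib^i\in X$. The function
$$H=\sum_i|Rb^i|+\sum_k2^{-k}|u_k|$$
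belongs to $L^p$. Hence the sets $\Omega_j=\{H\le j\}\setminus\bigcup_{i\ge j}Z_i$ increase to a conull set, and each $u_k$ is bounded on each of them.

Let $\nu$ be concentrated on $\Omega_j$, with $\nu\{x\}\ne0$. For infinitely many $i$ we have $x\in B_i$ and $|\nu|(B_i\setminus\{x\})\le|\nu\{x\}|/2$. Thus (5) gives
$$\sum_i\sum_kb^i_k|\nu(u_k)|=\infty.$$
On the other hand,
$$\sum_i\Big|\sum_kb^i_k\nu(u_k)\Big|\le\int H\,d|\nu|<\infty.$$
Since $2t^\pm=|t|\pm t$, we obtain (3). Then (4) follows by Cauchy–Schwarz.

For $\nu=\delta_x$ with $x\in B\setminus Z$, the left side of (5) is at least $1-\varepsilon$ without any separation hypothesis. So in that case any countable cover by sets of finite measure suffices. ∎

**Necessity in Theorem 1.** Let $p\ge2$, and suppose that $\sigma_k$ equals the constant $\theta_k$ on $E$, where $\mu E>0$. Then $(\theta_ku_k)^-\le g_k$ a.e. on $E$. Theorem 3, applied to $(\theta_ku_k)$, gives a non-negative $c\in\ell^p$ with $\sum c_kg_k=\infty$ a.e. on $E$. Integrating over $E$ and applying Hölder's inequality proves $(D_p)$. ∎

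## 3. A flexible construction of unconditional bases

In this section $\mu\Omega=1$ and $1<p<\infty$. Partitions are finite and taken modulo null sets. We write $f_T$ for the average of $f$ over $T$.

**Definition.** Let $F,G$ be disjoint sets with $0<\mu F\le\mu G$, and let $\eta>0$. An *$\eta$-transport from $F$ to $G$* is a finite family $(T_i,\phi_i)$ of disjoint sets $T_i\subset F$ and simple functions $\phi_i\ge0$ such that
$$\int\phi_i\,d\mu=\mu T_i>0,\qquad\sum_i\phi_i\le\frac{\mu F}{\mu G}1_G,\qquad\mu\Big(F\setminus\bigcup_iT_i\Big)\le\eta.$$
Its *vectors* are $w_i=(\mu T_i)^{-1/p}(1_{T_i}-\phi_i)$. Since $0\le\phi_i\le1_G$, they satisfy $1\le\|w_i\|_p\le2$.

**Proposition 5.** *Let $\mu D>0$. There is a recursive procedure which at each step requests finitely many transports inside $D$, with $F,G,\eta$ depending on the earlier steps, and which has the following property. Whichever transports are supplied, their vectors together with $(\mu D)^{-1/p}1_D$ form an unconditional basis of $L^p(D)$. Its unconditional constant is bounded in terms of $p$ alone.*

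The basis will be the image of a Haar-type basis under an operator $I-K$. We cannot make $K$ small, because we have no control over the shapes of the $\phi_i$. Instead we make $K^2$ small.

For refining partitions $\mathcal G_0,\mathcal G_1,\dots$ of $D$, write $\mathbb E_n$ for the conditional expectations and $\Delta_n=\mathbb E_{n+1}-\mathbb E_n$.

**Lemma 6.** *Let $r\ge1$. Suppose that the operators $Q_n$ satisfy:*

- $Q_n=(\mathbb E_{n+r}-\mathbb E_n)Q_n(\mathbb E_{n+r}-\mathbb E_n)$;
- $Q_n(1_Af)=1_AQ_nf$ *for* $A\in\mathcal G_n$;
- $Q_n$ *has norm at most $M$ on both $L^2$ and $L^p$.*

*Then $\|\sum_{n<N}Q_n\|_{p\to p}\le C_prM$ for every $N$, where $C_p$ depends only on $p$.*

*Proof.* The adjoints satisfy the same hypotheses with $p'$ in place of $p$, so assume $p\ge2$. Splitting $n$ into residue classes modulo $r$ and thinning the filtration reduces the claim to $r=1$.

The Burkholder–Rosenthal inequality [HH, Theorem 2.12] states that martingale differences $x_n=\Delta_nx_n$ satisfy
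$$\Big\|\sum x_n\Big\|_p\asymp\Big\|\Big(\sum\mathbb E_nx_n^2\Big)^{1/2}\Big\|_p+\Big(\sum\|x_n\|_p^p\Big)^{1/p},$$
with constants depending only on $p$. Our hypotheses give $\mathbb E_n(Q_nf)^2\le M^2\mathbb E_n(\Delta_nf)^2$ and $\|Q_nf\|_p\le M\|\Delta_nf\|_p$. Apply the inequality to $(Q_nf)$ and to $(\Delta_nf)$, and use $\|\sum_{n<N}\Delta_nf\|_p\le2\|f\|_p$. ∎

*Proof of Proposition 5.* Put
$$\rho=(2/3)^{1/\max(2,p)},\qquad M_p=8C_p\sum_{j\ge1}(j+1)\rho^{j-1},\qquad\varepsilon_n=2^{-n-3}/M_p.$$
Fix sets $B_0,B_1,\ldots\subset D$ that generate the measurable subsets of $D$ modulo null sets.

**Step 1: the procedure.** We build two refining sequences of partitions, $\mathcal G_n$ and $\mathcal F_n$, with $\mathcal F_n$ finer than $\mathcal G_n$. Start with $\mathcal G_0=\mathcal F_0=\{D\}$.

At step $n$, let $N_n$ be the number of cells of $\mathcal F_n$ and $m_n$ their least measure. Choose $\eta_n>0$ with
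$$\eta_n\le m_n/6,\qquad2N_n\big((N_n+1)\eta_n/m_n\big)^{1/p}\le\varepsilon_n.\tag{6}$$
Cut every $F\in\mathcal F_n$ into halves $F',F''$ of equal measure. For $A\in\mathcal G_n$ put $A^\circ=\bigcup_{F\subset A}F''$, so that $\mu A^\circ=\mu A/2$.

For each $A\in\mathcal G_n$ and each cell $F\subset A$ of $\mathcal F_n$, request an $\eta_n$-transport from $F'$ to $A^\circ$. Let $(T_i,\phi_i)_{i\in\Lambda_n}$ be all the pairs supplied at this step. The ratio $\mu F'/\mu A^\circ$ equals $\lambda_F:=\mu F/\mu A$, and $\sum_{F\subset A}\lambda_F=1$. Hence $\sum_{i\in\Lambda_n}\phi_i\le1$.

Put $A^*=A\setminus\bigcup_{i\in\Lambda_n}T_i$, which contains $A^\circ$. Let $\mathcal G_{n+1}$ consist of the sets $A^*$ and the sets $T_i$, $i\in\Lambda_n$. Let $\mathcal F_{n+1}$ be generated by $\mathcal F_n$, $\mathcal G_{n+1}$, $B_n$ and the simple functions $\phi_i$, $i\in\Lambda_n$.

**Step 2: geometric decay.** If $h$ is $\mathcal F_m$-measurable, $j\ge0$ and $1\le q<\infty$, we claim that
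$$\|h-\mathbb E_{m+j}h\|_q\le2(2/3)^{j/q}\|h\|_q.\tag{7}$$
The set $U_n=\bigcup_{A\in\mathcal G_n}A^*$ is $\mathcal G_{n+1}$-measurable. By (6), it occupies at most $2/3$ of each cell of $\mathcal F_n$. By induction, $V=U_m\cap\dots\cap U_{m+j-1}$ occupies at most the fraction $(2/3)^j$ of each cell of $\mathcal F_m$.

The complement of $V$ is the union of the sets $T_i$ with $i\in\Lambda_n$, $m\le n<m+j$. These sets are $\mathcal G_{m+j}$-measurable, and $h$ is constant on each of them. Thus $h-\mathbb E_{m+j}h=(I-\mathbb E_{m+j})(h1_V)$, which gives (7).

Since the $\mathcal F_m$ generate the $\sigma$-algebra, (7) also shows that $\mathbb E_n\to I$ strongly on $L^p(D)$.

**Step 3: a Haar-type basis.** Define $P_nf=\sum_{i\in\Lambda_n}f_{T_i}\phi_i$. By Jensen's inequality,
$$\int|P_nf|^q\le\sum_i|f_{T_i}|^q\int\phi_i=\sum_i|f_{T_i}|^q\mu T_i\le\|f\|_q^q.$$
So $P_n$ is a contraction on every $L^q$. For $i\in\Lambda_n$ with $T_i\subset A\in\mathcal G_n$, put
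$$d_i=1_{T_i}-\mathbb E_{n+1}\phi_i=1_{T_i}-\frac{\mu T_i}{\mu A^*}1_{A^*}.$$
These functions form a basis of the range of $\Delta_n$. Indeed, if $f$ is in that range, then $f-\sum f_{T_i}d_i$ vanishes on each $T_i$, is constant on each $A^*$, and has mean zero on each $A$. It is therefore zero.

Given signs $\theta_i$, put $\tau_n=\sum_{i\in\Lambda_n}\theta_i1_{T_i}$ and
$$Q_nf=\sum_{i\in\Lambda_n}\theta_i(\Delta_nf)_{T_i}d_i=(I-\mathbb E_{n+1}P_n)(\tau_n\Delta_nf).$$
Lemma 6 applies with $r=1$ and $M=4$. Hence changes of sign are uniformly bounded on the system $\{1_D\}\cup\{d_i\}$. By Step 2 its span is dense. So it is an unconditional basis of $L^p(D)$, with constant bounded in terms of $p$.

**Step 4: the operator $K$.** Put
$$L_n=(I-\mathbb E_{n+1})P_n,\qquad K_n=L_n\Delta_n=L_n(I-\mathbb E_n).$$
The last equality holds because $P_n=P_n\mathbb E_{n+1}$. The operator $K_n$ has norm at most $4$ on every $L^q$. Its range consists of $\mathcal F_{n+1}$-measurable functions, and $\mathbb E_{n+1}K_n=0$. By (7),
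$$K_n=\sum_{j\ge1}\Delta_{n+j}K_n,\qquad\|\Delta_{n+j}K_n\|_{q\to q}\le8\rho^{j-1}\quad(q=2,p).$$
For fixed $j$, Lemma 6 applies to the operators $\Delta_{n+j}K_n$ with $r=j+1$. Summing over $j$ gives
$$\Big\|\sum_{n<N}K_n\Big\|_{p\to p}\le M_p\quad\text{for all }N.\tag{8}$$
If $f$ is measurable with respect to some $\mathcal G_m$, then $\sum_nK_nf$ is a finite sum. Such $f$ are dense. Hence $K=\sum_nK_n$ converges strongly on $L^p(D)$, and $\|K\|\le M_p$.

For $i\in\Lambda_n$ we have $\Delta_nd_i=d_i$ and $P_nd_i=\phi_i$. Therefore
$$(I-K)1_D=1_D,\qquad(I-K)d_i=1_{T_i}-\phi_i.\tag{9}$$

**Step 5: $K^2$ is small.** Let $F\in\mathcal F_n$ with $F\subset A\in\mathcal G_n$. Consider
$$\psi_F=\lambda_F1_{A^*}-P_n1_F=\lambda_F1_{A^*}-\sum_{i\in\Lambda_n,\ T_i\subset F}\phi_i.$$
It satisfies $0\le\psi_F\le1$ and
$$\int\psi_F=\lambda_F\,\mu(A^*\setminus A^\circ)+\mu\Big(F'\setminus\bigcup_{i\in\Lambda_n}T_i\Big)\le(N_n+1)\eta_n.$$
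Since $L_n1_F=-(I-\mathbb E_{n+1})\psi_F$, we get $\|L_n1_F\|_p\le2((N_n+1)\eta_n)^{1/p}$.

If $h$ is $\mathcal F_n$-measurable, then $|h|\le m_n^{-1/p}\|h\|_p$, so (6) gives $\|L_nh\|_p\le\varepsilon_n\|h\|_p$. Applying this to $h-\mathbb E_nh$ yields
$$\|K_nh\|_p\le2\varepsilon_n\|h\|_p\quad\text{for }\mathcal F_n\text{-measurable }h.\tag{10}$$

For $m\ge n$ we have $K_nK_m=0$, because $\Delta_n=\Delta_n\mathbb E_{m+1}$ and $\mathbb E_{m+1}K_m=0$. Thus $K_nK=K_n\sum_{m<n}K_m$. The last sum takes $\mathcal F_n$-measurable values. By (8) and (10),
$$\|K^2\|\le\sum_{n\ge0}2\varepsilon_nM_p=\tfrac12.$$
So $I-K$ has the inverse $(I+K)(I-K^2)^{-1}$, of norm at most $2(1+M_p)$. The proposition follows from Step 3 and (9). ∎

## 4. Sufficiency in Theorem 1

Assume $(D_p)$, where $1<p<\infty$. We may suppose that $\mu\Omega=1$. Indeed, choose $w>0$ with $\int w\,d\mu=1$, use the isometry $f\mapsto w^{-1/p}f$ onto $L^p(w\,d\mu)$, and replace $g_k$ by $w^{-1/p}g_k$. Condition $(D_p)$ is preserved, because each set of positive measure has a subset of positive measure on which $w$ is bounded away from zero.

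Let $Y_1,Y_2,\dots$ be the level sets of positive measure of the map $x\mapsto(\sigma_k(x))_k$. There are at most countably many, and possibly none. Let $Y_0$ be the rest of $\Omega$; we ignore it if it is null.

The first lemma uses a standard separation argument, as in [Y].

**Lemma 7.** *For each $Y_j$ with $j\ge1$, there is a non-negative $c\in\ell^p$ with $\sum c_kg_k=\infty$ a.e. on $Y_j$.*

*Proof.* Fix $\varepsilon>0$. Let $\mathcal K$ be the convex set of those $f\in L^2(Y_j)$ that satisfy $f\le\sum a_kg_k$ for some finitely supported $a\ge0$ with $\|a\|_p\le\varepsilon$.

Suppose $1\notin\overline{\mathcal K}$. Then some nonzero $h\in L^2(Y_j)$ satisfies $\sup_{f\in\mathcal K}\int hf<\infty$. Since $\mathcal K$ contains all non-positive functions, $h\ge0$. Choose $\delta>0$ such that $E=\{h>\delta\}$ has positive measure. By monotone convergence, $\sum a_k\int_Eg_k$ is bounded over all the sequences $a$ above. Thus $(\int_Eg_k)_k\in\ell^{p'}$, contradicting $(D_p)$.

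Hence for some such $a$ we have $\sum a_kg_k\ge1/2$ on $Y_j$ outside a set of measure less than $\varepsilon$. Add these sequences over $\varepsilon=2^{-i}$ and apply the Borel–Cantelli lemma. ∎

**Lemma 8.** *Let $F,G$ be disjoint subsets of one $Y_j$, with $0<\mu F\le\mu G$. For all $\eta>0$ and $N$, there is an $\eta$-transport from $F$ to $G$, indexed by distinct integers $k>N$, and there are signs $\theta_k$, such that its vectors satisfy $\sigma_k\theta_kw_k\ge-g_k$.*

*Proof.* Put $\lambda=\mu F/\mu G$.

*Case $j\ge1$.* Take $c$ from Lemma 7, and increase $N$ so that $\sum_{k>N}c_k^p\le\eta/2$. The $g_k$ are finite, so $\sum_{k>N}c_kg_k=\infty$ a.e. on $G$. By monotone convergence there are finitely many simple functions $0\le\gamma_k\le c_kg_k1_G$, with $k>N$, whose sum $\Gamma$ satisfies
$$\int\min(\lambda,\Gamma)\,d\mu\ge\mu F-\eta/2.$$
Put $\phi_k=\lambda\gamma_k/\max(\lambda,\Gamma)$, so that $\sum\phi_k=\min(\lambda,\Gamma)\le\lambda1_G$.

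Discard the indices with $\int\phi_k\le c_k^p$. This loses mass at most $\eta/2$, so the remaining mass lies in $[\mu F-\eta,\mu F]$. Choose disjoint sets $T_k\subset F$ with $\mu T_k=\int\phi_k$. This is an $\eta$-transport, and
$$\phi_k\le c_kg_k\le(\mu T_k)^{1/p}g_k.$$
So $w_k\ge-g_k$. Let $\theta_k$ be the value of $\sigma_k$ on $Y_j$.

*Case $j=0$.* Only countably many sign sequences agree eventually with a given one, and each of them occurs on a null subset of $Y_0$. By Fubini's theorem, almost every $(x,y)\in F\times G$ has $\sigma_k(x)\ne\sigma_k(y)$ for infinitely many $k$. Choose a finite set $J$ of integers greater than $N$ such that the functions $\sigma_k$, $k\in J$, separate at least half of the pairs in $F\times G$, in product measure.

For $\alpha\in\{-1,1\}^J$, let $F_\alpha$ and $G_\alpha$ be the parts of $F$ and $G$ where $(\sigma_k)_{k\in J}=\alpha$. Put
$$m_{\alpha\beta}=\frac{\mu F_\alpha\,\mu G_\beta}{\mu F\,\mu G},\qquad\text{so that}\quad\sum_{\alpha\ne\beta}m_{\alpha\beta}\ge\tfrac12.$$
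Partition each $F_\alpha$ into sets $F_{\alpha\beta}$ of measure $m_{\alpha\beta}\mu F$. Partition each $G_\beta$ into sets $G_{\alpha\beta}$ of measure $m_{\alpha\beta}\mu G$.

For $k\in J$, the pairs $(\alpha,\beta)$ that first differ at $k$ fall into two groups, according to the value of $\alpha_k$. Keep a group of larger total weight $\sum m_{\alpha\beta}$, and call its value $\theta_k$. Let $T_k$ and $S_k$ be the unions of the corresponding sets $F_{\alpha\beta}$ and $G_{\alpha\beta}$. Then
$$\sigma_k=\theta_k\text{ on }T_k,\qquad\sigma_k=-\theta_k\text{ on }S_k,\qquad\mu T_k=\lambda\,\mu S_k.$$
All these sets are disjoint, and the $T_k$ cover at least a quarter of $F$.

The uncovered parts of $F$ and $G$, unless null, still have measure ratio $\lambda$. Repeat the construction on them, with larger indices, until the uncovered part of $F$ has measure at most $\eta$. This takes finitely many rounds. Discard null $T_k$ and put $\phi_k=\lambda1_{S_k}$. This is an $\eta$-transport with $\sigma_k\theta_kw_k\ge0$. ∎

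**Assembling the basis.** We must use every index $k$ exactly once. Choose a sequence $j(1),j(2),\dots$ in which the index of each $Y_j$ occurs infinitely often. At stage $s=1,2,\dots$, do the following.

1. Let $k$ be the least unused index. Inside $Y_{j(s)}\setminus(D_1\cup\dots\cup D_{s-1})$, choose a subset $D_s$ of exactly half its measure on which $\sigma_k$ is constant. This is possible because $\sigma_k$ takes only two values. Put $v_k=\sigma_k(\mu D_s)^{-1/p}1_{D_s}$.
2. Perform the next step of the procedure of Proposition 5 in each of $D_1,\dots,D_s$. Supply each requested transport by Lemma 8, with $N$ larger than all indices used so far. For its indices put $v_k=\theta_kw_k$.

Each stage uses finitely many indices, and every index is eventually used. The $D_s$ partition $\Omega$ modulo a null set, so $L^p$ is the $\ell^p$-sum of the spaces $L^p(D_s)$. By Proposition 5, $(v_k)$ is an unconditional basis of $L^p$ with constant at most some $\kappa=\kappa(p)\ge1$. Also $1\le\|v_k\|_p\le2$ and $\sigma_kv_k\ge-g_k$.

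To get strict inequalities and norm one, run this construction with $g_k/2$ in place of $g_k$. The coefficient functionals $v_k^*$ have norm at most $\kappa$. With $\delta_k=2^{-k-1}/\kappa$, the operator $f\mapsto\sum\delta_kv_k^*(f)\sigma_k$ has norm at most $1/2$. Hence
$$u_k=\frac{v_k+\delta_k\sigma_k}{\|v_k+\delta_k\sigma_k\|_p}$$
is a normalized unconditional basis with constant at most $3\kappa$. The denominator is at least $1/2$, so $\sigma_ku_k>-g_k$ a.e.

For $p=2$, averaging over signs shows that $(u_k)$ is a Riesz basis, and hence a frame. Theorem 1 is proved. ∎

**Proof of Corollary 2.**

(a) Necessity is Theorem 3 with $\nu=\delta_x$. Conversely, the stated condition implies $(D_2)$ for $\sigma_k\equiv1$, by Cauchy–Schwarz.

(b) The stated condition is $(D_p)$ with $g_k=0$, so it is sufficient. If it fails for some $\theta$, then all the $\theta_ku_k$ are positive on a common set of positive measure. This contradicts Theorem 3.

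(c) Sufficiency follows from Theorem 1. Conversely, suppose $u_k\ge-\varepsilon_k$ and $(\varepsilon_k)\in\ell^{p'}$. Choose $N$ with $\|(\varepsilon_k)_{k>N}\|_{p'}\le1/4$. Then $\|u_k^+\|_p\ge3/4$ for $k>N$. For finitely supported $a\ge0$ vanishing on $k\le N$,
$$\tfrac34\|a\|_p\le\Big\|\sum a_ku_k^+\Big\|_p\le\Big\|\sum a_ku_k\Big\|_p+\tfrac14\|a\|_p.$$
So the sequence $c\in X$ constructed in Section 2 lies in $\ell^p$. Then $\sum c_ku_k^-\le\sum c_k\varepsilon_k<\infty$ a.e., contradicting (3). ∎

## 5. Proof of Theorem 4

We spread one prescribed vector over each long block, in the spirit of Olevskii's constructions [O].

Partition $\Omega$ into sets $R_1,R_2,\dots$ of positive measure, and put $r_j=(\mu R_j)^{-1/2}1_{R_j}$. Fix a bijection $j\mapsto(\alpha(j),\beta(j))$ from $\mathbb N$ onto $\mathbb N^2$ with $1\mapsto(1,1)$ and $\alpha(j)<j$ for $j>1$. Stage $j$ will produce an infinite orthonormal sequence $\mathcal H_j$ of bounded functions whose first term is $r_j$.

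At stage $j$, let $e_j$ be term number $\beta(j)$ of $\mathcal H_{\alpha(j)}$; for $j=1$ this means $e_1=r_1$. Let $J_j$ be the next nonempty block of consecutive indices, long enough that
$$t_j:=\Big(\sum_{k\in J_j}\varepsilon_k^2\Big)^{1/2}\ge\|e_j-r_j\|_\infty.$$
For $k\in J_j$ put $a_k=\varepsilon_k/t_j$. Partition $R_j$ into sets $S_k$ with $\mu S_k=a_k^2\,\mu R_j$, and put $s_k=(\mu S_k)^{-1/2}1_{S_k}$. Then $r_j=\sum_{k\in J_j}a_ks_k$. Define
$$u_k=s_k+a_k(e_j-r_j)\qquad(k\in J_j).$$
By the choice of $J_j$, we have $\|u_k-s_k\|_\infty\le\varepsilon_k$. Let $\mathcal H_j$ consist of $r_j$, followed by an orthonormal basis of bounded functions for
$$\Big\{f\in L^2(R_j):\int_{S_k}f\,d\mu=0\text{ for all }k\in J_j\Big\}.$$

Put $X_j=\operatorname{span}\{s_k:k\in J_j\}\ominus\mathbb Rr_j$. Then $L^2(R_j)=X_j\oplus\overline{\operatorname{span}}\,\mathcal H_j$. Since $(e_j)$ enumerates $\bigcup_j\mathcal H_j$, we have the orthogonal decomposition
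$$L^2=\bigoplus_j\,(X_j\oplus\mathbb Re_j).$$
The linear map that fixes $X_j$ and sends $r_j$ to $e_j$ is an isometry of $\operatorname{span}\{s_k:k\in J_j\}$ onto $X_j\oplus\mathbb Re_j$. It sends $s_k$ to $u_k$. Hence $(u_k)$ is an orthonormal basis. ∎

## References

[AK] F. Albiac and N. Kalton, *Topics in Banach Space Theory*, Springer, 2006.

[FLT] D. Freeman, L. Liehr and M. A. Taylor, *Structured coordinate systems in $L^p(\mathbb R)$*, arXiv:2610.18709.

[FPT] D. Freeman, A. M. Powell and M. A. Taylor, *A Schauder basis for $L_2$ consisting of non-negative functions*, arXiv:2003.09576.

[HH] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[JS] W. B. Johnson and G. Schechtman, *A Schauder basis for $L_1(0,\infty)$ consisting of non-negative functions*, Illinois J. Math. 59 (2015).

[K] V. Ya. Kozlov, *On the distribution of positive and negative values of normal orthogonal functions forming a complete system*, Mat. Sb. 23(65) (1948), 475–480.

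[NV1] N. Nikolski and A. Volberg, *On the sign distributions of Hilbert space frames*, arXiv:1812.06313.

[NV2] N. Nikolski and A. Volberg, *Sign intermixing for Riesz bases and frames measured in the Kantorovich–Rubinstein norm*, arXiv:2011.09411.

[O] A. M. Olevskii, *Fourier Series with Respect to General Orthogonal Systems*, Springer, 1975.

[PS] A. M. Powell and A. H. Spaeth, *Nonnegativity constraints for structured complete systems*, Trans. Amer. Math. Soc. 368 (2016).

[Y] J.-A. Yan, *Caractérisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$*, Séminaire de Probabilités XIV, Springer, 1980.
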